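\documentclass[a4paper,11pt]{article}
\usepackage{typearea}\typearea{12}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathfrak A}
\newcommand{\Aloc}{\calA_{\rm loc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\spn}{\boldsymbol S}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\begin{document}
\noindent
{\Large\bfseries\raggedright On the uniqueness of ground states of the $S=1$
Heisenberg and $J$--$D$ antiferromagnetic chains: a proof by reflection\par}

\medskip\noindent Claude. Autonomous unpublished manuscript

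\begin{quotation}
\small\noindent
Tasaki recently proved that the infinite $S=1$ antiferromagnetic Heisenberg
chain, with or without a small single-ion anisotropy, has exactly one
translation-invariant ground state. We give a short variational proof of his
theorem, from the same finite numerical input and with the same constants.
The square root of the reduced density matrix of a translation-invariant
ground state on $L$ sites can be read as a wave function on a ring of $2L$
sites. A reflection inequality shows that this wave function almost minimizes
the energy of the ring, and the Haldane gap then identifies it.
Infinite-volume Gibbs states, insertions of observables into a transfer
operator, and exponential moments are not needed. The same trial state, built
on two intervals instead of one, shows that the ground state is unique even
when translation invariance is not assumed.
\end{quotation}

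{\small\tableofcontents}

\section{Introduction}

In October 2026, OpenAI made public a computer-assisted proof that the $S=1$
antiferromagnetic Heisenberg chain has a uniform gap on even rings
\cite{OpenAIperiodic}, as Haldane had predicted \cite{Haldane}, together with
a companion result for open chains \cite{OpenAIboundary}. The proof starts
from bounds on a few finite partition functions and improves them by
repeatedly doubling the length and the inverse temperature. See
\cite{Grover,Lu} for reformulations and extensions.

A gap on rings says nothing directly about an infinite-chain ground state
that is not known to be a limit of ring ground states. Tasaki \cite{Tasaki}
proved that there is nevertheless only one translation-invariant ground
state, and that this remains true with a small single-ion anisotropy $D$.
He compares an arbitrary such state with low-temperature Gibbs states. The
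comparison requires the leading eigenvalue and eigenvector of a spatial
transfer operator, a representation of observables as insertions into that
operator, a sharp free-energy estimate, a bound on exponential moments of many
separated observables, and the Golden--Thompson inequality. We know of no
other proof.

Here we replace that comparison by a single trial state. We prove every
assertion of the main theorem of \cite{Tasaki}, and we use partition
functions only to bound eigenvalues of rings. We then remove the assumption of
translation invariance, which settles a question left open in \cite{Tasaki}.

\medskip
The idea is as follows. Let $\theta$ be a translation-invariant ground state,
$e$ the ground-state energy per site, and $\rho$ the density matrix of
$\theta$ on $L$ consecutive sites. The matrix $\sqrt\rho$ is a unit vector
for two copies of these sites, and it reproduces $\theta$ exactly on the first
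copy. Join the copies at both ends to form a ring of $N=2L$ sites. The two
joining bonds turn out to cost no more than two ordinary bonds cost in
$\theta$, so the vector has energy at most $Ne$, with no boundary term. On the
other hand, along the doubling lengths the ring has a gap and a ground-state
energy of at least $Ne-o(1)$. Hence $\sqrt\rho$ is close, up to a phase, to
the ground vector of the ring, which does not depend on $\theta$.

\medskip
Lowering the energy of a vector by passing to the square root of its reduced
density matrix is the form of reflection positivity introduced by Kennedy,
Lieb, and Shastry \cite{KLS}; see also \cite{LN,LS}. Schupp \cite{Schupp} used
it to compare the ground-state energies of rings of different lengths. Our
Lemma~\ref{L:reflection} is their trace inequality for a mixed state, and is
not new. It follows from the pure-state case and Wigner--Yanase concavity
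\cite{WY}, and we prove it by a complex interpolation of the kind used for
quantum correlation measures \cite{DB,GT}. Our contribution is to apply it to
an unknown ground state of the infinite chain and to combine it with the gap.

There are other precedents. Liu and Zhao \cite{LZ} used reflection positivity
to study local indistinguishability of ground states in frustration-free
models. Reflecting many blocks separately, as we do in Section~\ref{S:all}, is
in the spirit of chessboard estimates \cite{FILS}. The last step of that
section, which places all pure ground states in one representation, follows
the strategy of Matsui's uniqueness proof for the AKLT chain \cite{Matsui}.
The title of the recent preprint \cite{Local} suggests a related subject; its
text was not available to us, and we make no comparison with it.

\medskip\noindent
{\em Use of AI.}\/ The arguments and the text of this paper were produced by
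an AI system. The numerical input \eqref{seed} is quoted from
\cite{OpenAIboundary} and was not recomputed.

\section{Definitions and main results}

\subsection{The infinite chain and the rings}

Each site $x\in\bbZ$ carries a spin
$\spn_x=(S_x^{\mathrm x},S_x^{\mathrm y},S_x^{\mathrm z})$ with $S=1$, and
$Q_x=(S_x^{\mathrm z})^2$. We use the Cartesian basis of $\bbC^3$, in which
$(S^\alpha)_{\mu\nu}=-i\varepsilon_{\alpha\mu\nu}$. Thus $iS^\alpha$ and $Q$
are real matrices, and
\begin{equation}
(S^\alpha)^\T=-S^\alpha,\qquad Q^\T=Q,\qquad 0\le Q\le\one,\qquad
\norm{\spn_x\cdot\spn_y}=2 .
\label{cartesian}
\end{equation}
For a finite $X\subset\bbZ$, let $\calA_X$ be the algebra of operators on
$\mathcal H_X=\bigotimes_{x\in X}\bbC^3$. The union of the $\calA_X$ is
denoted by $\Aloc$, and its norm completion by $\calA$. The formal Hamiltonian
is
\begin{equation}
H(D)=\sum_{x\in\bbZ}\{\spn_x\cdot\spn_{x+1}+DQ_x\},
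\end{equation}
and a {\em ground state} is a state $\theta$ on $\calA$ such that
\begin{equation}
\theta\bigl(A^*[H(D),A]\bigr)\ge0\qquad(A\in\Aloc).
\label{GS}
\end{equation}

We usually suppress $D$. Let $H_X$ be the sum of the terms of $H(D)$ supported
in $X$. For even $N$, put $\Lambda_N=\{-N/2,\ldots,N/2-1\}$. The ring with an
even number $N\ge4$ of sites has the Hamiltonian
\begin{equation}
H_N^\per=H_{\Lambda_N}+\spn_{N/2-1}\cdot\spn_{-N/2},
\end{equation}
with lowest eigenvalue $E_N$ and partition function
$Z_N(\beta)=\Tr e^{-\beta H_N^\per}$. We write $\Phi_N$ for a normalized
ground vector, and $\omega_N(A)=\langle\Phi_N,A\Phi_N\rangle$.

\subsection{The main theorem and an extension}

The following is \cite[Theorem~2.1]{Tasaki}, with the explicit constants
obtained there.

\begin{theorem}[Translation-invariant uniqueness]\label{T:main}
Let $D_0=5\times10^{-9}$ and $\gamma_0=(\log10)/392$. For $|D|\le D_0$, there
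is one and only one translation-invariant state $\omega_D$ that satisfies
\eqref{GS}. It has the following properties.
\begin{itemize}
\item[(i)] It is pure, and for all $A\in\Aloc$,
\begin{equation}
\omega_D\bigl(A^*[H(D),A]\bigr)\ge
\gamma_0\{\omega_D(A^*A)-|\omega_D(A)|^2\}.
\label{localgap}
\end{equation}
\item[(ii)] Spatial reflections, uniform spin rotations about the $\mathrm z$
axis, and the uniform $\pi$ rotation about the $\mathrm x$ axis leave it
unchanged. For $D=0$, so does every uniform spin rotation.
\item[(iii)] The expectation $\omega_D(A)$ of any $A\in\calA$ is a continuous
function of $D$.
\end{itemize}
\end{theorem}

The same method gives a stronger statement.

\begin{theorem}[Uniqueness among all ground states]\label{T:all}
For $|D|\le D_0$, the only state that satisfies \eqref{GS} is $\omega_D$.
\end{theorem}

\subsection{Organization and the inherited arguments}

Section~\ref{S:rings} derives a gap and an energy bound for rings from one
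finite inequality, which is checked in the appendix. Section~\ref{S:TI} proves
Theorem~\ref{T:main}. Section~\ref{S:all}, which is not needed for that
theorem, proves Theorem~\ref{T:all}. The only results used without proof are
textbook facts and the numerical bound \eqref{seed} on three traces at $D=0$.
The same bound is imported in \cite{Tasaki}.

The method of Section~\ref{S:rings} belongs to \cite{OpenAIperiodic}, and its
extension to small $D$ to \cite{Tasaki}. Like Lu \cite{Lu}, we use finite
transfer matrices in the manner of Suzuki \cite{Suzuki}; our time step is a
first-order matrix-product operator as in \cite{ZMKMP}. We only shorten the
iteration by following one ratio instead of two, and record the energy bound
that it implies. Lemma~\ref{L:energy} is the classical minimum-energy property
\cite{BKR}, with the direct proof also given in \cite{Tasaki}.

\section{The periodic criterion and the spectrum of rings}\label{S:rings}

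\subsection{One finite ratio and the doubling scales}

For even $N\ge4$ and $\beta>0$, define
\begin{equation}
s(N,\beta)=\log\frac{Z_N(\beta)^2}{Z_{2N}(\beta)},\quad
t(N,\beta)=\log\frac{Z_N(\beta)^2}{Z_N(2\beta)},\quad
w(N,\beta)=\log\frac{Z_N(\beta)^4}{Z_{2N}(2\beta)}.
\end{equation}
The two doublings can be performed in either order, so
\begin{equation}
w(N,\beta)=2s(N,\beta)+t(2N,\beta)=2t(N,\beta)+s(N,2\beta).
\label{twoorders}
\end{equation}
For $j=0,1,\ldots$, put
\begin{equation}
N_j=960\cdot2^j,\qquad\beta_j=392\cdot2^j,\qquad u_j=10^{-1-2^j}.
\end{equation}
Then $u_{j+1}=10u_j^2$ and $10u_j=e^{-\gamma_0\beta_j}$. From now on
$|D|\le D_0$. Appendix~\ref{S:numerics} shows that
\begin{equation}
w(N_0,\beta_0)\le u_0=\tfrac1{100}.
\label{criterion}
\end{equation}

\subsection{The doubling iteration}

\begin{lemma}[Finite transfer matrices]\label{L:transfer}
For each $\beta>0$ there are real symmetric matrices $K_1,K_2,\ldots$ such
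that $Z_N(\beta)=\lim_{n\uparrow\infty}\Tr K_n^N$ for every even $N\ge4$.
\end{lemma}
\begin{proof}
Let $\delta=\beta/n$. For labels $a,b\in\{0,\mathrm x,\mathrm y,\mathrm z\}$,
define real $3\times3$ matrices $V(a,b)=V(b,a)$ by
\[
V(0,0)=\one-\delta DQ,\qquad V(0,\alpha)=i\sqrt\delta\,S^\alpha,\qquad
V(\alpha,\alpha')=0\qquad(\alpha,\alpha'\ne0).
\]
Put a label on every bond of the ring, and set
\[
M=\sum_{a_1,\ldots,a_N}V(a_1,a_2)\otimes V(a_2,a_3)\otimes\cdots\otimes
V(a_N,a_1).
\]
A term with $k$ nonzero labels is $O(\delta^k)$. The terms with $k=0,1$ give
$M=\one-\delta H_N^\per+O(\delta^2)$ at fixed $N$, so
$M^n\to e^{-\beta H_N^\per}$. Taking the trace site by site gives
$\Tr M^n=\Tr K_n^N$, where
\[
K_n(\boldsymbol a,\boldsymbol b)=\Tr\bigl[V(a^1,b^1)\cdots V(a^n,b^n)\bigr],
\qquad\boldsymbol a,\boldsymbol b\in\{0,\mathrm x,\mathrm y,\mathrm z\}^n .
\]
This expression is real and is symmetric in $\boldsymbol a$ and
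$\boldsymbol b$.
\end{proof}

\begin{lemma}[Doubling]\label{L:doubling}
The functions $s$ and $t$ are nonnegative, and $w(N_j,\beta_j)\le u_j$ for all
$j\ge0$.
\end{lemma}
\begin{proof}
The power sums $m_k=\sum_az_a^k$ of finitely many numbers $z_a\ge0$ satisfy
\[
m_2\le m_1^2,\qquad
m_2^2-m_4=2\sum_{a<b}z_a^2z_b^2\le2\Bigl(\sum_{a<b}z_az_b\Bigr)^2
=\tfrac12(m_1^2-m_2)^2 .
\]
Taking the Boltzmann weights for the $z_a$, we get these inequalities for
$m_k=Z_N(k\beta)$. Taking the eigenvalues of $K_n^N$, which are nonnegative
since $N$ is even, and letting $n\uparrow\infty$, we get them for
$m_k=Z_{kN}(\beta)$. In terms of $v=\log(m_1^2/m_2)$ and
$v'=\log(m_2^2/m_4)$, they read $v\ge0$ and $1-e^{-v'}\le(e^v-1)^2/2$.
If $v\le1/4$, then $e^v-1\le1.2v$, and so $v'\le-\log(1-0.72v^2)\le v^2$.
Thus $s,t\ge0$, and
\begin{equation}
s(2N,\beta)\le s(N,\beta)^2,\qquad t(N,2\beta)\le t(N,\beta)^2,
\label{squaring}
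\end{equation}
in each case provided that the quantity being squared is at most $1/4$.

Suppose that $w(N,\beta)\le u\le1/100$. By \eqref{twoorders}, $t(2N,\beta)$
and $s(N,2\beta)$ are at most $u$, and hence $s(2N,2\beta)\le u^2$. By
\eqref{twoorders} at length $2N$,
\[
t(4N,\beta)\le w(2N,\beta)=2t(2N,\beta)+s(2N,2\beta)\le2u+u^2 .
\]
One more use of \eqref{twoorders} and \eqref{squaring} gives
\[
w(2N,2\beta)=2s(2N,2\beta)+t(4N,2\beta)\le2u^2+(2u+u^2)^2\le10u^2 .
\]
The claim follows from \eqref{criterion} by induction.
\end{proof}

\subsection{The gap and the ground-state energy}

Put $e=\liminf_{j\uparrow\infty}E_{N_j}/N_j$. The next proposition is all that
we retain from this section.

\begin{proposition}\label{P:rings}
For every $j\ge0$, the lowest eigenvalue of $H_{N_j}^\per$ is simple, the gap
above it is at least $\gamma_0$, and
\begin{equation}
N_je\le E_{N_j}+u_j/\beta_j .
\label{finitesize}
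\end{equation}
\end{proposition}
\begin{proof}
Let $p_0\ge p_1\ge\cdots$ be the eigenvalues of
$e^{-\beta H_N^\per}/Z_N(\beta)$, with multiplicity. Then
\begin{equation}
p_0\ge\sum_ap_a^2=e^{-t(N,\beta)}.
\label{p0}
\end{equation}
At $(N,\beta)=(N_j,\beta_j)$ we have $t\le u_j/2$ by \eqref{twoorders}. Hence
$p_1/p_0\le1/p_0-1\le u_j<e^{-\gamma_0\beta_j}$, which proves simplicity and
the gap. Next, \eqref{p0} at length $2N$ and \eqref{twoorders} give
\[
e^{-\beta E_{2N}}\ge e^{-t(2N,\beta)}Z_{2N}(\beta)
=e^{-t(2N,\beta)-s(N,\beta)}Z_N(\beta)^2\ge e^{-w(N,\beta)}e^{-2\beta E_N}.
\]
Therefore
$E_{N_{i+1}}/N_{i+1}-E_{N_i}/N_i\le(u_j/\beta_j)/N_{i+1}$ for all $i\ge j$.
Summing over $i\ge j$ proves \eqref{finitesize}.
\end{proof}

\section{Uniqueness among translation-invariant ground states}\label{S:TI}

\subsection{The energy of a ground state in an interval}

\begin{lemma}\label{L:energy}
Every ground state $\theta$ satisfies $\theta(H_{\Lambda_N})\le E_N+10$ for
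all even $N\ge4$.
\end{lemma}
\begin{proof}
Let $W$ be the sum of the two bonds that leave $\Lambda_N$, so that
$\norm W\le4$. Take an orthonormal basis $(\varphi_a)$ of
$\mathcal H_{\Lambda_N}$ and put $C_a=|\Phi_N\rangle\langle\varphi_a|$. Since
$\sum_aC_a^*C_a=\one$, \eqref{GS} gives
\[
0\le\sum_a\theta\bigl(C_a^*[H_{\Lambda_N}+W,C_a]\bigr)
\le\omega_N(H_{\Lambda_N})-\theta(H_{\Lambda_N})+2\norm W .
\]
Finally, $\omega_N(H_{\Lambda_N})\le E_N+2$.
\end{proof}

\subsection{The mirror vector}

Let $\theta$ be any state, and let $\rho$ be its density matrix on a finite
set $X$. Introduce a second copy $x'$ of every site $x\in X$. With
$(\varphi_a)$ the Cartesian product basis of $\mathcal H_X$, define the
{\em mirror vector}
\begin{equation}
\Psi_X=\sum_{a,b}(\sqrt\rho)_{ab}\,\varphi_a\otimes\varphi_b
\in\mathcal H_X\otimes\mathcal H_X ,
\end{equation}
also known as the canonical purification of $\rho$. It satisfies
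$\langle\Psi_X,(A\otimes B)\Psi_X\rangle=\Tr(\sqrt\rho\,A\sqrt\rho\,B^\T)$.
In particular, it is a unit vector whose expectations on the first copy are
those of $\theta$. Since $H_X^\T=H_X$ by \eqref{cartesian}, each copy has
energy $\theta(H_X)$. A bond between $x$ and $x'$ has energy
\begin{equation}
b_X(x):=\langle\Psi_X,\spn_x\cdot\spn_{x'}\,\Psi_X\rangle
=-\sum_{\alpha}\norm{\rho^{1/4}S_x^\alpha\rho^{1/4}}_2^2\le0,
\label{seam}
\end{equation}
where $\norm\cdot_2$ is the Hilbert--Schmidt norm. The minus sign comes from
$(S^\alpha)^\T=-S^\alpha$.

\begin{lemma}[Reflection inequality]\label{L:reflection}
For any state $\theta$, disjoint finite sets $X,Y$, and sites $x\in X$,
$y\in Y$,
\begin{equation}
b_X(x)+b_Y(y)\le2\,\theta(\spn_x\cdot\spn_y).
\label{reflection}
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ and $\sigma$ be the density matrices of $\theta$ on $X$ and $Y$.
By \eqref{seam} and $2pq\le p^2+q^2$, it is enough to show that
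\begin{equation}
|\theta(AB)|\le\norm{\rho^{1/4}A\rho^{1/4}}_2\,
\norm{\sigma^{1/4}B\sigma^{1/4}}_2\qquad(A\in\calA_X,\ B\in\calA_Y).
\label{KLS}
\end{equation}
Both sides are continuous in $\theta$, so we may mix $\theta$ with the tracial
state and assume that $\rho$ and $\sigma$ are invertible. Put
$A_z=\rho^zA\rho^{-z}$ and $B_z=\sigma^{-z}B\sigma^z$. These operators
commute. The function $f(z)=\theta(A_zB_z)=\theta(B_zA_z)$ is entire, and is
bounded on the strip $|\operatorname{Re}z|\le1/4$. The Schwarz inequality for
the two orderings gives
\[
|f(z)|\le\norm{\rho^{1/2}A_z}_2\,\norm{B_z\sigma^{1/2}}_2,\qquad
|f(z)|\le\norm{A_z\rho^{1/2}}_2\,\norm{\sigma^{1/2}B_z}_2 .
\]
Imaginary powers of $\rho$ and $\sigma$ are unitary. Hence the first bound
equals the right side of \eqref{KLS} when $\operatorname{Re}z=-1/4$, and the
second does when $\operatorname{Re}z=1/4$. By the three-lines theorem the same
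bound holds for $f(0)=\theta(AB)$.
\end{proof}

\subsection{The variational comparison and uniqueness}

Suppose that a Hamiltonian $H$ has a simple lowest eigenvalue $E$, with unit
eigenvector $\Phi$, and a gap of at least $\gamma_0$. A unit vector $\Psi$
with $\langle\Psi,H\Psi\rangle\le E+\Delta$ then has
$1-|\langle\Phi,\Psi\rangle|^2\le\Delta/\gamma_0$. The difference of the
projections onto $\Phi$ and $\Psi$ has trace norm
$2(1-|\langle\Phi,\Psi\rangle|^2)^{1/2}$, so for every operator $A$,
\begin{equation}
|\langle\Psi,A\Psi\rangle-\langle\Phi,A\Phi\rangle|
\le2\norm A\sqrt{\Delta/\gamma_0}.
\label{close}
\end{equation}

\begin{proposition}\label{P:TI}
Every translation-invariant ground state $\theta$ satisfies
\begin{equation}
|\theta(A)-\omega_{N_j}(A)|\le2\sqrt{u_j}\,\norm A
\qquad(j\ge0,\ A\in\calA_{\Lambda_{N_j/2}}).
\label{rate}
\end{equation}
In particular, there is at most one such state.
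\end{proposition}
\begin{proof}
Put $e_\theta=\theta(\spn_0\cdot\spn_1+DQ_0)$. Dividing
Lemma~\ref{L:energy} by $N=N_j$ and letting $j\uparrow\infty$ gives
$e_\theta\le e$.

Let $I=\{\ell,\ldots,r\}$ be an interval of $L\ge2$ sites. Arrange the two
copies of $I$ in the cyclic order $\ell,\ldots,r,r',\ldots,\ell'$. This makes
$\Psi_I$ a vector on the ring of $2L$ sites. The next interval $I+L$ begins at
$r+1$, and translation invariance gives $b_I(\ell)=b_{I+L}(r+1)$. By
Lemma~\ref{L:reflection} with $X=I$ and $Y=I+L$,
\begin{equation}
\begin{split}
\langle\Psi_I,H_{2L}^\per\Psi_I\rangle&=2\theta(H_I)+b_I(r)+b_I(\ell)\\
&\le2\theta(H_I)+2\theta(\spn_r\cdot\spn_{r+1})=2Le_\theta\le2Le .
\end{split}
\label{trial}
\end{equation}
Now take $I=\Lambda_{N_j/2}$, and label the ring by $\Lambda_{N_j}$ so that
the sites of $I$ keep their labels. By \eqref{finitesize}, the energy in
\eqref{trial} is at most $E_{N_j}+u_j/\beta_j$. Since $\Psi_I$ reproduces
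$\theta$ on $I$ and $\beta_j\gamma_0\ge1$, \eqref{close} gives \eqref{rate}.
\end{proof}

\subsection{Existence, purity, symmetry, and continuity}\label{S:rest}

The remaining assertions of Theorem~\ref{T:main} follow by routine arguments.

\medskip\noindent{\em Existence and the local gap.}\/
By compactness, a subsequence of $(\omega_{N_j})$ converges on $\Aloc$ to a
state $\omega_D$. Each $\omega_{N_j}$ is invariant under cyclic shifts,
because the lowest eigenvalue is simple, so $\omega_D$ is translation
invariant. The gap in Proposition~\ref{P:rings} says that
\[
\omega_{N_j}\bigl(A^*[H_{N_j}^\per,A]\bigr)\ge
\gamma_0\{\omega_{N_j}(A^*A)-|\omega_{N_j}(A)|^2\}.
\]
For fixed $A\in\Aloc$ and large $j$ the commutator is $[H(D),A]$, and
\eqref{localgap} follows. Its right side is nonnegative, so $\omega_D$ is a
ground state. By Proposition~\ref{P:TI} it is the only translation-invariant
one.

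\medskip\noindent{\em Purity.}\/
We use a standard fact \cite[Proposition~5.3.19 and Theorem~6.2.4]{BR2}. In
the GNS representation $(\mathcal H,\pi,\Omega)$ of a ground state, the
dynamics is implemented by unitaries $e^{i\tau\hat H}\in\pi(\calA)''$, where
$\hat H\ge0$, the space $\pi(\Aloc)\Omega$ is a core for $\hat H$, and
$\hat H\pi(A)\Omega=\pi([H(D),A])\Omega$. For $\omega_D$, \eqref{localgap}
then gives $\ker\hat H=\bbC\Omega$. An operator $T\in\pi(\calA)'$ commutes
with $e^{i\tau\hat H}$, so $T\Omega\in\bbC\Omega$. As $\Omega$ is cyclic, $T$
is a scalar. Thus $\pi$ is irreducible and $\omega_D$ is pure.

\medskip\noindent{\em Symmetry.}\/
Each transformation in (ii) preserves $H(D)$ and the class of
translation-invariant states. By uniqueness it fixes $\omega_D$.

\medskip\noindent{\em Continuity.}\/
For local $A$, the expectation $\omega_{N_j}(A)$ is continuous in $D$, since
the lowest eigenvalue is simple. By \eqref{rate} it converges to $\omega_D(A)$
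uniformly on $[-D_0,D_0]$. This proves (iii) for local $A$, and approximation
in norm proves it on $\calA$.

\medskip
The proof of Theorem~\ref{T:main} is complete.

\section{Ground states without translation invariance}\label{S:all}

Translation invariance was used in \eqref{trial} to match the two ends of an
interval. Without it, we cut the chain into many pieces and apply
\eqref{reflection} at every cut. For $X\subset\bbZ$, let
$\norm{\theta-\omega_D}_X$ be the supremum of $|\theta(A)-\omega_D(A)|$ over
local operators $A$ supported in $X$ with $\norm A\le1$.

\begin{lemma}[Agreement at infinity]\label{L:infinity}
Every ground state $\theta$ satisfies
$\inf_M\norm{\theta-\omega_D}_{\bbZ\setminus\Lambda_M}=0$.
\end{lemma}
\begin{proof}
Suppose that the infimum exceeds some $\delta>0$. Put $M_0=2$, and choose
$j_1<j_2<\cdots$ successively, each so large that
\begin{equation}
\norm{\theta-\omega_D}_{X_k}>\delta,\qquad\text{where}\quad
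M_k=M_{k-1}+N_{j_k},\quad X_k=\Lambda_{M_k}\setminus\Lambda_{M_{k-1}}.
\label{far}
\end{equation}
The set $X_k$ consists of two nonadjacent intervals of $N_{j_k}/2$ sites. The
mirror vector $\Psi_{X_k}$ of $\theta$ therefore lives on two rings of
$N_{j_k}$ sites. Its energy for the sum of the two ring Hamiltonians is
\[
\mathcal E_k=2\theta(H_{X_k})+\sum_xb_{X_k}(x),
\]
where $x$ runs over the four endpoints of the intervals. Put
$\Delta_k=\mathcal E_k-2E_{N_{j_k}}\ge0$.

Sum over $k=1,\ldots,n$. Apply \eqref{reflection} to every bond between $X_k$
and $X_{k+1}$, and use $b\le0$ at the four endpoints that remain. Note also
that \eqref{trial}, applied to $\omega_D$, gives $E_M\le Me$ for all even
$M\ge4$. Together with Lemma~\ref{L:energy}, this yields
\[
\sum_{k=1}^n\mathcal E_k\le2\theta(H_{\Lambda_{M_n}\setminus\Lambda_2})
\le2E_{M_n}+C\le2e\sum_{k=1}^nN_{j_k}+C',
\]
with $C$ and $C'$ independent of $n$. By \eqref{finitesize},
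$\sum_k\Delta_k\le C'+2\sum_ju_j/\beta_j<\infty$, so $\Delta_k\to0$.

The pair of rings has the unique ground vector
$\Phi_{N_{j_k}}\otimes\Phi_{N_{j_k}}$ and a gap of at least $\gamma_0$. By
\eqref{close}, the norm distance on $\calA_{X_k}$ between $\theta$ and the
state of this vector tends to zero. The same argument, with the same sets
$X_k$, applies to $\omega_D$ in place of $\theta$. This contradicts
\eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
The ground states form a weak-$*$ compact convex set whose extreme points are
pure states \cite[Theorem~5.3.37]{BR2}. By the Krein--Milman theorem it is
enough to treat a pure ground state $\theta$.

Two pure states of $\calA$ have unitarily equivalent GNS representations if
their norm distance outside a finite set can be made arbitrarily small
\cite[Corollary~2.6.11]{BR1}. By Lemma~\ref{L:infinity}, the GNS
representation of $\theta$ can thus be taken to be $(\mathcal H,\pi,\psi)$,
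where $(\mathcal H,\pi,\Omega)$ is that of $\omega_D$. Let $\hat H_\theta$ and
$\hat H$ be the corresponding Hamiltonians, as in Section~\ref{S:rest}. They
implement the same dynamics in an irreducible representation, so they differ
by a constant. Both spectra have minimum zero, so the constant vanishes. Hence
$\psi\in\ker\hat H=\bbC\Omega$, and $\theta=\omega_D$.
\end{proof}

\section{Discussion}

The proof separates into two independent parts. Doubling gives the two
spectral facts of Proposition~\ref{P:rings}, and reflection turns them into
uniqueness. The point of the reflection is the absence of a boundary term in
\eqref{trial}. If one simply restricts $\theta$ to an interval and closes it
into a ring, the closing bond may cost an energy of order one, which is far
more than $\gamma_0$.

Theorem~\ref{T:all} also makes a separate treatment of boundary conditions
unnecessary for qualitative convergence. Take intervals that increase to
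$\bbZ$, add to their Hamiltonians any self-adjoint terms whose supports recede
to infinity, and choose any ground vectors. Every limit point of their
expectations satisfies \eqref{GS}, so the whole sequence converges locally to
$\omega_D$. This covers rings of either parity, endpoint fields of any
strength, and the free ends of \cite[Theorem~2.4]{Tasaki}.

The bound \eqref{rate} is exponentially small in $N_j$ and holds for all
observables on half of the ring, but we have proved it only at the doubling
lengths. We have not reproved the gaps and convergence rates at all large
lengths that appear in the companion results
\cite[Theorems~2.2 and~2.3]{Tasaki}.

\appendix
\section{Verification of the finite criterion}\label{S:numerics}

The numerical input is that, at $D=0$,
\begin{equation}
\frac{Z_{1920}(392)}{Z_{960}(392)^2}\ge1-0.000015,\qquad
\frac{Z_{1920}(784)}{Z_{1920}(392)^2}\ge1-0.000015 .
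\label{seed}
\end{equation}
This is level $5$ of \cite[Proposition~3.4]{OpenAIboundary}, which rests on
the finite certificates of \cite{OpenAIperiodic}. The error bound at that
level is the third iterate of $u\mapsto6u^2$ starting from $0.052$, and is
less than $0.000015$. The energy shift per site used in those papers cancels
from both ratios. By \eqref{twoorders} and \eqref{seed}, at $D=0$,
\[
w(N_0,\beta_0)\le-3\log(1-0.000015)<0.00005 .
\]

The derivative of $\log Z_N(\beta)$ with respect to $D$ is $-\beta$ times the
Gibbs expectation of $\sum_xQ_x$, and lies in $[-\beta N,0]$. The derivatives
of $4\log Z_N(\beta)$ and $\log Z_{2N}(2\beta)$ thus both lie in
$[-4\beta N,0]$, so $|\partial w(N,\beta)/\partial D|\le4\beta N$. For
$|D|\le D_0$ we obtain
\[
w(N_0,\beta_0)<0.00005+4\cdot392\cdot960\cdot5\times10^{-9}=0.0075764,
\]
which proves \eqref{criterion}.

\end{document}
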